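\documentclass[11pt,a4paper,reqno]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.8cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Res}{\mathcal{R}}
\DeclareMathOperator{\sech}{sech}

\title{\textbf{A Short Proof of the Shrinking Limit for the Stationary
Nonlinear Schr\"odinger Equation on a Cross}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
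Shakarov recently constructed positive solutions of the stationary nonlinear
Schr\"odinger equation on an infinite planar cross, and proved that they approach the
symmetric soliton of the four-edge star graph, in a normalized $H^2$ norm, as the width
tends to zero. We give a short proof of both results. A shear maps one eighth of the
cross, including its part of the junction, onto a fixed half-strip. There one passes to
the limit directly in the equation, without separating the arms from the junction and
without solving a variational problem on the graph. The two properties of the resolvent
that are needed, a uniform $H^2$ bound and the preservation of monotonicity, follow from
a single integration by parts.
\end{abstract}

\section{Introduction}

An equation on a metric graph is meant to describe a network of thin channels, and it is
natural to ask for a proof that it does. For the focusing nonlinear Schr\"odinger
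equation, Shakarov \cite{Sh26} gave such a proof on the cross
\[
D=D(L)\coloneqq\{(x,y)\in\R^2:\min(|x|,|y|)<\ell\},\qquad \ell\coloneqq L/2 .
\]
With $\omega>0$ and $p>2$ fixed throughout, the problem is
\begin{equation}\label{eq:nls}
-\Delta u+\omega u=|u|^{p-2}u\quad\text{in }D,\qquad
\partial_\nu u=0\quad\text{on }\partial D .
\end{equation}
As $L\to0$, the cross shrinks to the star graph $\G$ formed by four half-lines. Our
purpose is to prove the two main theorems of \cite{Sh26}, under the same hypotheses, by
a simpler argument.

\subsection{Presentation of the results}

We write $\|\cdot\|_q$ for the norm of $L^q(D)$, and set
\[
\langle u,v\rangle\coloneqq\int_D(\nabla u\cdot\nabla v+\omega uv),\qquad
\|u\|^2\coloneqq\langle u,u\rangle,\qquad
S_{\omega,L}(u)\coloneqq\tfrac12\|u\|^2-\tfrac1p\|u\|_p^p .
\]
A function on $D$ is called \emph{symmetric} if $u(x,y)=u(-x,y)=u(x,-y)=u(y,x)$. The cone
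and the constrained level of \cite{Sh26} are
\begin{gather}
\K(L)\coloneqq\{u\in H^1(D): u\text{ is symmetric},\
u_x\le0\text{ a.e.\ in }D\cap\{x>0\}\},\notag\\
s_\omega(L)\coloneqq\inf\{S_{\omega,L}(u):u\in\K(L)\setminus\{0\},\ \|u\|^2=\|u\|_p^p\}.
\label{eq:min}
\end{gather}
By symmetry, elements of $\K(L)$ also satisfy $u_y\le0$ for $y>0$.

\begin{theorem}[Existence]\label{thm:existence}
For every $L>0$, the infimum \eqref{eq:min} is attained. Every minimizer $u_L$ belongs to
$H^2(D)$, solves \eqref{eq:nls}, and satisfies
\[
0<u_L(x,y)\le Me^{-\sqrt{\omega/2}\,|(x,y)|}\qquad\text{in }D .
\]
For any $L_0>0$, one constant $M=M(p,\omega,L_0)$ serves for all $L\in(0,L_0]$.
\end{theorem}

On $\G$ we only consider functions with the same profile $g\in H^1(\R^+)$ on all four
edges. The constrained Nehari set and the corresponding level are
\begin{gather*}
\mathcal N(\G)\coloneqq\Bigl\{g\in H^1(\R^+)\setminus\{0\}: g'\le0,\
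\int_0^\infty(g'^2+\omega g^2)=\int_0^\infty|g|^p\Bigr\},\\
s_{\omega,\G}\coloneqq\inf_{\mathcal N(\G)}S_{\omega,\G},\qquad
S_{\omega,\G}(g)\coloneqq4\int_0^\infty\Bigl(\tfrac12(g'^2+\omega g^2)-\tfrac1p|g|^p\Bigr).
\end{gather*}
The set $\mathcal N(\G)$ contains the half-soliton
\[
\phi(\xi)\coloneqq\Bigl(\frac{p\omega}{2}\Bigr)^{\frac1{p-2}}
\sech^{\frac2{p-2}}\Bigl(\frac{(p-2)\sqrt\omega}{2}\,\xi\Bigr),\qquad\xi\ge0,
\]
which solves $-\phi''+\omega\phi=\phi^{p-1}$ with $\phi'(0)=0$. For four equal profiles,
the latter is the Kirchhoff condition. A profile $g$ is transferred to $D$ by its
\emph{cross extension}
\[
(\mathcal C_Lg)(x,y)\coloneqq g\bigl((\max(|x|,|y|)-\ell)^+\bigr).
\]

\begin{theorem}[Shrinking limit]\label{thm:limit}
For each $L>0$, let $u_L$ be any minimizer of \eqref{eq:min}, and let
$\Phi_L\coloneqq\mathcal C_L\phi$. Then
\[
\lim_{L\to0}\frac{s_\omega(L)}{L}=s_{\omega,\G}=S_{\omega,\G}(\phi),\qquad
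\lim_{L\to0}\frac1L\|u_L-\Phi_L\|_{H^2(D(L))}^2=0 .
\]
\end{theorem}

The proof starts from the shape of the fundamental domain
\[
\Pi\coloneqq\{(x,y):0<y<\ell,\ x>y\}.
\]
The cross is not a product, but $\Pi$ is one in the coordinates $\xi=x-y$, $\eta=y/\ell$,
in which it becomes $(0,\infty)\times(0,1)$. On this fixed half-strip the minimizers are
bounded in $H^1$ and monotone in $\xi$, hence relatively compact in $L^q$ for $q>2$. Any
limit solves an ordinary differential equation, and so equals $\phi$. The exponent $q=p$
then gives the convergence of the levels. The exponent $q=2p-2$ gives the convergence of
the right-hand side of \eqref{eq:nls} in $L^2$, and hence that of the solution in $H^2$.

\subsection{Discussion of the results and comparison with the literature}

Both theorems are due to Shakarov \cite{Sh26}, whose proof is the only earlier one we
know. For the existence part we keep his strategy: minimize in the cone, show that the
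resolvent preserves it, and obtain regularity from the convexity of $\Pi$. He attributes
the cone approach and its compactness argument to unpublished notes of Moameni; see
Serra and Tilli \cite{SeTi11} and Moameni \cite{Mo20} for the general method. The use of
cross extensions as competitors, the exponential barrier, and the final subtraction of
the equations for $u_L$ and $\Phi_L$ also come from \cite{Sh26}. The simplifications are
as follows.

\begin{enumerate}[label=(\roman*),leftmargin=*]
\item In \cite[Section~5]{Sh26}, the arms and the central square are rescaled
differently. The solution on an arm is split into a mean and an oscillation, the energy
is expanded into six terms, and strong $H^1$ convergence is proved piece by piece, with a
trace estimate to match the pieces. The shear makes these decompositions unnecessary, and
we do not need strong $H^1$ convergence as an intermediate step.

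\item In \cite{Sh26}, the limit is identified as the minimizer of the graph problem,
which requires its own compactness and resolvent invariance arguments. We identify it from
the equation. That $\phi$ minimizes the graph problem is then a consequence. One
compactness lemma replaces the three used in \cite{Sh26} for the cross, the graph and the
arm averages.

\item In \cite{Sh26}, the invariance of the cone is proved by differentiating the equation
against smooth test functions and truncating the nonlinearity. The uniform $H^2$ bound is
obtained separately, from a quoted Hessian inequality for convex domains. Here both follow
from the identity \eqref{eq:key}, and neither that truncation nor that inequality is used.
\end{enumerate}

Several of our tools are classical. Transporting a thin domain to a fixed one is the
method of Hale and Raugel \cite{HaRa92}; semilinear equations on bounded thin domains with
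junctions are studied in \cite{HaRa95,Ko00}. Lemma~\ref{lem:compact} is a version of the
compactness argument for radial decreasing functions \cite{BeLi83}. Identities like that of
Lemma~\ref{lem:jacobian}, for which we give a short direct proof, underlie the $H^2$
estimates on polygons in \cite[Section~4.3]{Gr11}. Rohleder \cite{Ro24} derives
monotonicity of Neumann eigenfunctions from a related weak formulation for the gradient.
The computation in Proposition~\ref{prop:equation} is the one behind the nonlinear power
method \cite{Bo74}.

Apart from basic facts on Sobolev spaces, interior regularity and the strong maximum
principle, we use one external result, which is also used in \cite{Sh26}.

\begin{quote}
\cite[Theorem~3.2.1.3]{Gr11}. \emph{If $\Omega\subset\R^2$ is bounded, open and convex, and
$f\in L^2(\Omega)$, then the weak solution of $-\Delta v+\omega v=f$ in $\Omega$,
$\partial_\nu v=0$ on $\partial\Omega$, belongs to $H^2(\Omega)$.}
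\end{quote}

\subsection{Outline of the paper}

Section~\ref{sec:prelim} introduces the shear and proves two lemmas. In
Section~\ref{sec:existence} we find minimizers and show that they solve \eqref{eq:nls}.
Section~\ref{sec:properties} contains the uniform bounds and the proof of
Theorem~\ref{thm:existence}. Theorem~\ref{thm:limit} is proved in Section~\ref{sec:limit}.

\section{Preliminaries}\label{sec:prelim}

We fix $L_0>0$ and assume $0<L\le L_0$. Constants denoted by $C$ depend only on $p$,
$\omega$ and $L_0$.

\subsection{Reduction to a fixed half-strip}

Let $\Sigma\coloneqq(0,\infty)\times(0,1)$. For a symmetric function $u$ on $D$, define
\[
\widetilde u(\xi,\eta)\coloneqq u(\xi+\ell\eta,\ell\eta),\qquad(\xi,\eta)\in\Sigma .
\]
This change of variables maps $\Sigma$ onto $\Pi$ with Jacobian $\ell$, and eight copies of
$\Pi$ tile $D$. Hence, for integrable symmetric $f$,
\begin{equation}\label{eq:integral}
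\int_Df=4L\int_\Sigma\widetilde f .
\end{equation}
Since $\partial_\xi=\partial_x$ and $\partial_\eta=\ell(\partial_x+\partial_y)$, we also have
\begin{equation}\label{eq:norms}
\|\widetilde u\|_{H^k(\Sigma)}^2\le\frac CL\|u\|_{H^k(D)}^2\quad(k=1,2),\qquad
\|\partial_\eta\widetilde u\|_{L^2(\Sigma)}^2\le CL\|u\|^2 .
\end{equation}

\begin{lemma}[Compactness]\label{lem:compact}
If $U\in H^1(\Sigma)$ and $\partial_\xi U\le0$, then
\begin{equation}\label{eq:tail}
0\le U(\xi,\eta)\le C\xi^{-1/2}\|U\|_{H^1(\Sigma)}\qquad\text{a.e.\ in }\Sigma .
\end{equation}
A sequence of such functions that converges weakly in $H^1(\Sigma)$ converges strongly in
$L^q(\Sigma)$ for every $q\in(2,\infty)$.
\end{lemma}

\begin{proof}
For a.e.\ $\eta$, the function $U(\cdot,\eta)$ is non-increasing and square integrable,
hence nonnegative. Using $H^1(0,1)\subset L^\infty(0,1)$ in the second variable, we get
\[
\xi\,U(\xi,\eta)^2\le\int_0^\infty U(\sigma,\eta)^2\,d\sigma\le C\|U\|_{H^1(\Sigma)}^2 .
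\]
Along a bounded sequence, the integral of $U^q$ over $\{\xi>r\}$ is therefore
$O(r^{1-q/2})$ uniformly. On $\{\xi<r\}$ the Rellich theorem applies.
\end{proof}

The lemma applies to $\widetilde u$ whenever $u\in\K(L)$. In particular, elements of
$\K(L)$ are nonnegative.

\subsection{An integration by parts}

\begin{lemma}\label{lem:jacobian}
If the traces of $a,b\in H^1(D)$ satisfy $ab=0$ a.e.\ on $\partial D$, then
$\int_Da_xb_y=\int_Da_yb_x$.
\end{lemma}

\begin{proof}
Put $J(a,b)\coloneqq a_xb_y-a_yb_x$. Splitting $a$ and $b$ into positive and negative
parts, we may assume $a,b\ge0$. Then $m\coloneqq\min(a,b)$ has zero trace, so
$m\in H^1_0(D)$. At almost every point $\nabla m$ equals $\nabla a$ or $\nabla b$, and in
both cases
\[
J(a,b)=J(a-b,m).
\]
Now $\int_DJ(a-b,\psi)=0$ for $\psi\in C_c^\infty(D)$, because $\psi_{xy}=\psi_{yx}$. By
density the same holds for $\psi=m$.
\end{proof}

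\section{Existence of stationary solutions}\label{sec:existence}

\subsection{Minimization on the cone}

Set $c_p\coloneqq\frac{p-2}{2p}$ and $Q(u)\coloneqq c_p(\|u\|/\|u\|_p)^{2p/(p-2)}$. The
functional $Q$ is constant on rays. Each ray contains exactly one $u\ne0$ with
$\|u\|^2=\|u\|_p^p$, and for this $u$,
\begin{equation}\label{eq:nehari}
Q(u)=S_{\omega,L}(u)=c_p\|u\|^2=c_p\|u\|_p^p .
\end{equation}
Thus \eqref{eq:min} amounts to minimizing $Q$ over $\K(L)\setminus\{0\}$.

\begin{proposition}\label{prop:minimizer}
The infimum \eqref{eq:min} is attained.
\end{proposition}

\begin{proof}
Take a minimizing sequence for $Q$ in $\K(L)$ with $\|u_n\|_p=1$. It is bounded in
$H^1(D)$, so a subsequence converges weakly to some $u$, which lies in the closed convex
set $\K(L)$. Lemma~\ref{lem:compact} and \eqref{eq:integral} give $\|u\|_p=1$. By weak lower
semicontinuity, $u$ minimizes $Q$.
\end{proof}

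\subsection{Regularity and monotonicity for the resolvent}

For $f\in L^2(D)$, let $\Res f\in H^1(D)$ be defined by
$\langle\Res f,\psi\rangle=\int_Df\psi$ for all $\psi\in H^1(D)$. By uniqueness, $\Res f$
is symmetric when $f$ is.

\begin{proposition}\label{prop:resolvent}
Let $f\in L^2(D)$ be symmetric and let $v=\Res f$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item We have $v\in H^2(D)$ and $\|v\|_{H^2(D)}\le C\|f\|_2$.
\item If $f=u^{p-1}$ with $u\in\K(L)$, then $v\in\K(L)$.
\end{enumerate}
\end{proposition}

Note that $u^{p-1}\in L^2(D)$ for every $u\in\K(L)$, by the Sobolev embedding.

\begin{proof}
\emph{The estimate.} Suppose first that $v\in H^2(D)$. Then $v_x=0$ on the vertical sides
of $D$ and $v_y=0$ on the horizontal sides. Let $a\in H^1(D)$ vanish on the vertical sides.
Then $\int_Dv_xa=-\int_Dva_x$, and Lemma~\ref{lem:jacobian} with $b=v_y$ gives
$\int_Dv_{xy}a_y=\int_Dv_{yy}a_x$. Therefore
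\begin{equation}\label{eq:key}
\langle v_x,a\rangle=\int_D(v_{xx}+v_{yy}-\omega v)\,a_x=-\int_Df\,a_x .
\end{equation}
The choice $a=v_x$ yields $\|v_x\|\le\|f\|_2$. Since $\|v_y\|=\|v_x\|$ and
$\omega\|v\|_2\le\|f\|_2$, the estimate in (a) follows.

\emph{Regularity.} For general $v$, take an even $\chi\in C_c^\infty(-2,2)$ equal to $1$ on
$[-1,1]$. For $n>L$, the function $\chi_n\coloneqq\chi(x/n)\chi(y/n)$ is symmetric and
$\partial_\nu\chi_n=0$ on $\partial D$. Hence
\[
\chi_nv=\Res f_n,\qquad
f_n\coloneqq\chi_nf-2\nabla\chi_n\cdot\nabla v-v\Delta\chi_n\longrightarrow f
\quad\text{in }L^2(D).
\]
Testing with symmetric functions shows that $\chi_nv$ solves the Neumann problem with
source $f_n$ on the convex trapezoid $\Pi\cap\{x<3n\}$. It is of class $H^2$ there, by the
theorem quoted in the introduction. As its normal derivative vanishes, the gradients of its
reflected copies have matching traces, so $\chi_nv\in H^2(D)$. By the estimate just proved,
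$(\chi_nv)$ is a Cauchy sequence in $H^2(D)$. Its limit is $v$, which proves (a).

\emph{Monotonicity.} The function $v_x\in H^1(D)$ is odd in $x$, so it vanishes on
$\{x=0\}$ as well as on the vertical sides. Thus
$a\coloneqq\mathbf 1_{\{x>0\}}(v_x)^+$ is admissible in \eqref{eq:key}. Let
$I_y\coloneqq\{x>0:(x,y)\in D\}$, which is $(0,\infty)$ or $(0,\ell)$. For a.e.\ $y$ we have
$a(\cdot,y)\in H_0^1(I_y)$ and $u(\cdot,y)\in H^1(I_y)\subset L^\infty(I_y)$, so
$f(\cdot,y)$ is a non-increasing element of $H^1(I_y)$. Integrating by parts on each $I_y$,
\[
\|a\|^2=\langle v_x,a\rangle=-\int_Df\,a_x=\int_\R\int_{I_y}f_x\,a\,dx\,dy\le0 .
\]
Hence $a=0$, which proves (b).
\end{proof}

\begin{proposition}\label{prop:equation}
Every minimizer $u$ of \eqref{eq:min} satisfies $u=\Res(u^{p-1})$. In particular, it
belongs to $H^2(D)$ and solves \eqref{eq:nls}.
\end{proposition}

\begin{proof}
Let $v=\Res(u^{p-1})$. Since $v\in\K(L)$ and $u$ minimizes $Q$, we have
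$\|v\|_p\le\|u\|_p\|v\|/\|u\|$. By H\"older's inequality and $\|u\|_p^p=\|u\|^2$,
\[
\|v\|^2=\int_Du^{p-1}v\le\|u\|_p^{p-1}\|v\|_p\le\|u\|\,\|v\| .
\]
So $\|v\|\le\|u\|$. Also $\langle v,u\rangle=\|u\|_p^p=\|u\|^2$, and thus
$\|u-v\|^2=\|v\|^2-\|u\|^2\le0$.
\end{proof}

\section{Properties of minimizers}\label{sec:properties}

From now on $u_L$ is any minimizer of \eqref{eq:min}, and $U_L\coloneqq\widetilde{u_L}$.

\begin{lemma}[Uniform bounds]\label{lem:bounds}
We have $\limsup_{L\to0}s_\omega(L)/L\le s_{\omega,\G}$, and
\begin{equation}\label{eq:bounds}
\|U_L\|_{H^2(\Sigma)}\le C,\qquad
\|\partial_\eta U_L\|_{L^2(\Sigma)}\le CL,\qquad
\|U_L\|_{L^p(\Sigma)}\ge1/C .
\end{equation}
\end{lemma}

\begin{proof}
Let $g\in\mathcal N(\G)$ and $N\coloneqq4\int_0^\infty g^p$. Since
$\mathcal C_Lg\in\K(L)$,
\[
\frac{s_\omega(L)}L\le\frac{Q(\mathcal C_Lg)}L
=c_p\,\frac{\bigl(N+\omega Lg(0)^2\bigr)^{p/(p-2)}}{\bigl(N+Lg(0)^p\bigr)^{2/(p-2)}}
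\xrightarrow[L\to0]{}c_pN=S_{\omega,\G}(g).
\]
This proves the first claim. With $g=\phi$ and \eqref{eq:nehari}, it also gives
$\|u_L\|^2\le CL$. By \eqref{eq:norms}, $U_L$ is bounded in $H^1(\Sigma)$ and the second
bound in \eqref{eq:bounds} holds. Next, Propositions~\ref{prop:resolvent}(a) and
\ref{prop:equation} and the Sobolev embedding on $\Sigma$ give
\[
\|U_L\|_{H^2(\Sigma)}^2\le\frac CL\|u_L^{p-1}\|_2^2=4C\int_\Sigma U_L^{2p-2}\le C' .
\]
Finally,
\[
\|U_L\|_{L^p(\Sigma)}^2\le C\|U_L\|_{H^1(\Sigma)}^2\le\frac{C'}L\|u_L\|^2
=4C'\|U_L\|_{L^p(\Sigma)}^p ,
\]
which yields the last bound because $p>2$ and $U_L\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
By Propositions~\ref{prop:minimizer} and \ref{prop:equation}, only the pointwise bounds
remain. Since $u_L\ge0$ and $u_L\neq0$, interior regularity and the strong maximum
principle give $u_L>0$.

Let $\delta\coloneqq\sqrt{\omega/2}$. By \eqref{eq:bounds}, the embedding
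$H^2(\Sigma)\subset L^\infty(\Sigma)$ and \eqref{eq:tail}, there are $B>0$ and $r\ge L_0$,
depending only on $p,\omega,L_0$, such that $u_L\le B$ in $D$ and $u_L^{p-2}\le\delta^2$ in
$A\coloneqq D\cap\{x>r\}$. Put $w\coloneqq Be^{-\delta(x-r)}$ and
$\psi\coloneqq\mathbf 1_A(u_L-w)^+\in H^1(D)$. We have $\Delta w=\delta^2w$ and $w_y=0$, and
$\psi$ vanishes on $\{x=r\}$. Testing \eqref{eq:nls} with $\psi$ therefore gives
\[
\int_A\bigl(|\nabla\psi|^2+\delta^2\psi^2\bigr)
=\int_A\bigl(\nabla u_L\cdot\nabla\psi+\delta^2u_L\psi\bigr)
=\int_A(u_L^{p-2}-\delta^2)u_L\psi\le0 .
\]
So $u_L\le w$ in $A$, while $u_L\le B\le w$ for $x\le r$. In $\Pi$ we have
$|(x,y)|\le x+r$, and the claim follows by symmetry with $M=Be^{2\delta r}$.
\end{proof}

\section{The shrinking limit}\label{sec:limit}

We now take $L_0=1$, and regard $\phi$ as a function on $\Sigma$ that does not depend on
$\eta$.

\begin{proposition}[Identification of the limit]\label{prop:limit}
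As $L\to0$, we have $U_L\to\phi$ in $L^q(\Sigma)$ for every $q\in(2,\infty)$.
\end{proposition}

\begin{proof}
By \eqref{eq:bounds} and Lemma~\ref{lem:compact}, every sequence $L\to0$ has a subsequence
along which $U_L$ converges to some $U\ge0$, weakly in $H^1(\Sigma)$ and strongly in
$L^q(\Sigma)$ for all $q\in(2,\infty)$. It suffices to show that $U=\phi$. By
\eqref{eq:bounds}, $U$ is nonzero and depends only on $\xi$.

Let $\zeta\in C_c^\infty([0,\infty))$. We test \eqref{eq:nls} with the symmetric function
$\zeta(\max(|x|,|y|))$, which equals $\zeta(x)$ on $\Pi$. By \eqref{eq:integral},
\[
\int_\Sigma\Bigl(\partial_\xi U_L\,\zeta'(\xi+\ell\eta)
+(\omega U_L-U_L^{p-1})\,\zeta(\xi+\ell\eta)\Bigr)\,d\xi\,d\eta=0 .
\]
The factors involving $\zeta$ converge uniformly and are supported in a fixed bounded set.
Hence
\[
\int_0^\infty\bigl(U'\zeta'+(\omega U-U^{p-1})\zeta\bigr)\,d\xi=0 .
\]
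Thus $-U''+\omega U=U^{p-1}$ classically and, since $\zeta(0)$ is arbitrary, $U'(0)=0$. The
quantity $U'^2-\omega U^2+\frac2pU^p$ is constant and integrable on $\R^+$, so it vanishes.
At $\xi=0$ this gives $U(0)=0$ or $U(0)=(p\omega/2)^{1/(p-2)}=\phi(0)$. By uniqueness for
the Cauchy problem, $U=0$ or $U=\phi$, and the first case has been excluded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By \eqref{eq:nehari}, \eqref{eq:integral} and Proposition~\ref{prop:limit} with $q=p$,
\[
\frac{s_\omega(L)}L=4c_p\int_\Sigma U_L^p\longrightarrow4c_p\int_0^\infty\phi^p
=S_{\omega,\G}(\phi)\ge s_{\omega,\G}.
\]
Lemma~\ref{lem:bounds} shows that the last inequality is an equality.

Since $\phi'(0)=0$, an integration by parts along each arm gives
\[
\Phi_L=\Res\bigl(\Phi_L^{p-1}+\kappa\mathbf 1_{(-\ell,\ell)^2}\bigr),\qquad
\kappa\coloneqq\omega\phi(0)-\phi(0)^{p-1}.
\]
We subtract this from $u_L=\Res(u_L^{p-1})$. Proposition~\ref{prop:resolvent}(a) and
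\eqref{eq:integral} yield
\[
\frac1L\|u_L-\Phi_L\|_{H^2(D)}^2
\le C\bigl\|U_L^{p-1}-\widetilde\Phi_L^{\,p-1}\bigr\|_{L^2(\Sigma)}^2+C\kappa^2L .
\]
By Proposition~\ref{prop:limit} with $q=2p-2$, we have $U_L^{p-1}\to\phi^{p-1}$ in
$L^2(\Sigma)$. The function $\widetilde\Phi_L(\xi,\eta)=\phi((\xi+\ell\eta-\ell)^+)$ tends
to $\phi(\xi)$ pointwise and is bounded by $\phi((\xi-1)^+)$. By dominated convergence,
$\widetilde\Phi_L^{\,p-1}\to\phi^{p-1}$ in $L^2(\Sigma)$ as well. The right-hand side
therefore tends to zero.
\end{proof}

\begin{remark}
Once the equation is known, the proof of the $H^2$ convergence uses minimality only through
the bound $\|u_L\|^2\le CL$. The convergence therefore holds for every family of nonzero
solutions $u_L\in\K(L)$ of \eqref{eq:nls} whose action is $O(L)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BeLi83}
H.~Berestycki and P.-L.~Lions.
Nonlinear scalar field equations, I. Existence of a ground state.
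\emph{Arch. Rational Mech. Anal.}, 82:313--345, 1983.

\bibitem{Bo74}
D.~W.~Boyd.
The power method for $\ell^p$ norms.
\emph{Linear Algebra Appl.}, 9:95--101, 1974.

\bibitem{Gr11}
P.~Grisvard.
\emph{Elliptic Problems in Nonsmooth Domains}.
Classics in Applied Mathematics 69. SIAM, Philadelphia, 2011.

\bibitem{HaRa92}
J.~K.~Hale and G.~Raugel.
Reaction-diffusion equation on thin domains.
\emph{J. Math. Pures Appl.}, 71:33--95, 1992.

\bibitem{HaRa95}
J.~K.~Hale and G.~Raugel.
A reaction-diffusion equation on a thin L-shaped domain.
\emph{Proc. Roy. Soc. Edinburgh Sect. A}, 125:283--327, 1995.

\bibitem{Ko00}
S.~Kosugi.
A semilinear elliptic equation in a thin network-shaped domain.
\emph{J. Math. Soc. Japan}, 52:673--697, 2000.

\bibitem{Mo20}
A.~Moameni.
Critical point theory on convex subsets with applications in differential equations and
analysis.
\emph{J. Math. Pures Appl.}, 141:266--315, 2020.

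\bibitem{Ro24}
J.~Rohleder.
A variational approach to the hot spots conjecture.
arXiv:2404.01890, 2024.

\bibitem{SeTi11}
E.~Serra and P.~Tilli.
Monotonicity constraints and supercritical Neumann problems.
\emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire}, 28:63--74, 2011.

\bibitem{Sh26}
B.~Shakarov.
Shrinking limit for the stationary nonlinear Schr\"odinger equation on cross-shaped
infinite domains.
arXiv:2611.25878, 2026.

\end{thebibliography}

\end{document}
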